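\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
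\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Irreducible characters of the queer series]
{Irreducible characters of the queer series in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any odd prime. We prove that every composition multiplicity of a restricted baby Verma module of the queer Lie superalgebra $\mathfrak q(n)$ is, up to an explicit power of $2$, a spin decomposition number of a symmetric group. Consequently the irreducible characters of the supergroup $Q(n)$ are determined by linear and spin decomposition numbers of symmetric groups, with no restriction on $p$ or $n$. For an arbitrary semisimple $p$-character, the multiplicities are expressed through decomposition numbers of affine Sergeev algebras. These results come from a form of Sergeev duality which holds near a Steinberg module in every odd characteristic.
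\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\kk$ be an algebraically closed field of characteristic $p>2$. In \cite{WZ}, Wang and Zhao began the study of the reduced enveloping algebras $U_\chi(\g)$ of the queer Lie superalgebra $\g=\mathfrak q(n)$ over $\kk$. For semisimple $\chi$ they found which baby Verma modules are irreducible, and they examined the reducible ones for $n=2$. The underlying problem is to find the composition factors of all baby Verma modules, or equivalently the characters of the simple modules. For $\chi=0$ this is the main part of the character problem for the supergroup $Q(n)$, by the tensor product theorem of Brundan and Kleshchev \cite{BK3}.

Over the complex numbers, the irreducible characters of $Q(n)$ were obtained by Penkov and Serganova \cite{PS} and by Brundan \cite{Br1}. In characteristic $p$ there are a linkage principle \cite{BK3}, results on sheaf cohomology \cite{Br2} and branching rules \cite{KS}, but we know of no general character formula, even for large $p$. More is known for reductive groups. Erdmann \cite{Er} showed that the decomposition numbers of $GL(n)$ are decomposition numbers of symmetric groups. Sobaje \cite{So} showed that tilting characters determine simple characters for all $p$, and tilting characters are given by the $p$-canonical basis \cite{RW}. We prove results of this kind for the queer series.

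\subsection{}
Let $X=\Z^n$ and $|\la|=\sum_i\la_i$. For $\la\in X$, let $Z(\la)$ be the $X$-graded restricted baby Verma module of highest weight $\la$, and let $L(\la)$ be its simple quotient. Let $h(\la)$ be the number of entries of $\la$ prime to $p$. A weight $\mu$ is \emph{restricted} if, for each $i<n$,
\[
0<\mu_i-\mu_{i+1}\le p \ \text{ when } p\nmid\mu_i,\qquad
0\le\mu_i-\mu_{i+1}<p \ \text{ when } p\mid\mu_i .
\]
The multiplicity $[Z(\la):L(\mu)]$ is unchanged if $\la$ and $\mu$ are translated by the same element of $pX$. So it suffices to treat restricted $\mu$ with $|\mu|$ large.

Let $\Y_N$ be the Sergeev superalgebra, the semidirect product of the symmetric group $S_N$ with a Clifford algebra on $N$ generators. Its representation theory is the spin representation theory of $S_N$ \cite{Kl}. In characteristic zero its simple modules $S(\nu)$ are indexed by the strict partitions $\nu$ of $N$. The \emph{spin decomposition number} $[S(\nu):D]$ is the multiplicity of a simple module $D$ in a reduction of $S(\nu)$ modulo $p$. We set it equal to $0$ if $\nu$, with trailing zeros removed, is not a strict partition of $N$.

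\begin{thma}[Theorem~\ref{th:main}]
Let $\mu$ be restricted with $2pn^3\le|\mu|<p^r$. Put $\kappa=p(p^r-1)(n,n-1,\dots,1)$ and $N=|\mu+\kappa|$. There is a simple $\Y_N$-module $D(\mu)$ such that
\[
[S(\la+\kappa):D(\mu)]=2^{\lceil n/2\rceil-\lceil h(\la)/2\rceil}\,[Z(\la):L(\mu)]
\qquad\text{for all }\la\in X .
\]
\end{thma}

Proposition~\ref{prop:locate} gives a finite rule which picks out these numbers from the spin decomposition matrices. Together with the Schur functor of \cite{BK2}, which carries information in the opposite direction, this has the following consequence.

\begin{thmb}[Theorem~\ref{th:equiv}]
Fix $p>2$. The irreducible characters of the supergroups $Q(n)$, $n\ge1$, determine and are determined by the decomposition matrices of the groups $S_N$ and the superalgebras $\Y_N$, $N\ge1$.
\end{thmb}

No closed formula for spin decomposition numbers is known, and Theorem~A is a character formula in the same sense as those of \cite{Er, So}. The algebras $\Y_N$ are Morita superequivalent, up to Clifford factors, to cyclotomic quiver Hecke superalgebras \cite{KKT}. Their indecomposable projective modules give a basis of the basic representation of type $A^{(2)}_{p-1}$ \cite{KKO}, which is the analogue of the $p$-canonical basis. Theorem~A says that the multiplicities $[Z(\la):L(\mu)]$ are, up to normalization, coordinates of this basis in the Fock space of \cite{LT} at $q=1$.

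\subsection{}
The method applies to every semisimple $p$-character. The modules $S(\nu)$ are then replaced by explicit induced modules $\Delta(y)$, $y\in\Z_{\ge0}^n$, of an affine Sergeev superalgebra $\HH_k$. In the next statement $\sigma$ is a fixed weight, and $\Sigma$ is a Frobenius twist of a Steinberg module for the centralizer of $\chi$ in $GL(n)$. Thus $\ch\Sigma$ is given by Weyl's formula.

\begin{thmc}[Theorem~\ref{th:ss}]
Let $\chi$ be semisimple. Each class in $X/pX$ contains a weight $\mu$ for which there is a simple $\HH_k$-module $D$ with
\[
\sum_y[\Delta(y):D]\,x^{\sigma+y}
=\ch\Sigma\cdot\sum_\la 2^{\,n-\lceil h(\la)/2\rceil}\,[Z(\la):L(\mu)]\,x^\la .
\]
\end{thmc}

Here $Z(\la)$, $L(\mu)$ and $h(\la)$ are defined for $U_\chi(\g)$ as in Section~\ref{sec:prelim}. We do not treat $p$-characters with a nonzero nilpotent part.

\subsection{}
Tensoring with a large Steinberg module in order to isolate projective modules is an idea of Parshall and Scott and of Sobaje; see \cite{So}. To pass from there to symmetric groups one needs Schur--Weyl duality in degrees much larger than the rank. For $GL(n)$ this holds in every characteristic \cite{DP}. For supergroups it can fail, as shown for $GL(m|n)$ in \cite{CEKO}. Most of this paper is devoted to proving the following substitute, where $V$ is the natural $Q(n)$-module and $\kappa$ is as in Theorem~A.

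\begin{thmd}[Theorems~\ref{th:duality} and~\ref{th:sergeev}]
Let $\sigma=(1+p(n-1),\dots,1+p,1)$ and $N_0=|\sigma+\kappa|$. There is an idempotent $e_0\in\Y_{N_0}$ such that $e_0V^{\ot N_0}$ is the irreducible $Q(n)$-module of highest weight $\sigma+\kappa$, and
\[
e_0\Y_{N_0+d}\,e_0\longrightarrow\End_{Q(n)}\big(e_0V^{\ot N_0}\ot V^{\ot d}\big)
\]
is surjective whenever $d/p+n^2+1<p^r$.
\end{thmd}

The proof starts from a simple baby Verma module $\St$ supplied by \cite{WZ}. After tensoring with $\St$, the Frobenius twist of the natural $GL(n)$-module splits off from $V^{\ot p}$, and the Sergeev algebra produces all permutations of these twisted factors. This reduces the problem to the invariant theory of $GL(n)$. The appearance of a symmetric group permuting blocks of $p$ factors is parallel to the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM}, although we do not use their results.

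\subsection{}
Section~\ref{sec:prelim} introduces $\St$ and describes the homomorphisms from $\St$ to $\St\ot V^{\ot d}$. Section~\ref{sec:frob} expresses the Frobenius twist through Sergeev operators. The duality theorem is proved in Section~\ref{sec:duality}. It is applied to $\chi=0$ in Section~\ref{sec:restricted}, and to all semisimple $\chi$ in Section~\ref{sec:ss}.

{\em Convention}: Modules are finite-dimensional supermodules, and $\Hom$ includes odd maps. Idempotents are even. Composition multiplicities and lists of modules do not distinguish a module from its parity shift.

\section{The Steinberg module}\label{sec:prelim}

\subsection{The natural module}
Let $a,c$ be anticommuting odd operators on $\kk^{1|1}$ with $a^2=1$ and $c^2=-1$. Put $V=\kk^n\ot\kk^{1|1}$. Then $\g\subset\End(V)$ has the basis $e_{ij}=E_{ij}\ot1$, $\bar e_{ij}=E_{ij}\ot a$, and it supercommutes with $c$. We use the standard decomposition $\g=\n^-\oplus\h\oplus\n^+$, put $\bb^\pm=\h\oplus\n^\pm$, and write $\le$ for the dominance order on $X=\bigoplus_i\Z\vep_i$. Let $V_j$ be the $\vep_j$-weight space of $V$. The algebra $U_\chi=U_\chi(\g)$ is self-injective \cite[Proposition~2.1]{WZ}.

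\subsection{Graded and equivariant modules}
Let $\chi$ be semisimple. After conjugation, $\chi(e_{ij})=0$ for $i\ne j$. Write $i\sim j$ if $\chi(e_{ii})=\chi(e_{jj})$. Choose $s=(s_1,\dots,s_n)\in\kk^n$ with $s_i^p-s_i=\chi(e_{ii})^p$ such that
\begin{equation}\label{eq:s}
s_i=s_j\ \text{ if } i\sim j,\qquad s_i+s_j\ne0\ \text{ for all } i,j,\qquad s_i+s_j\ne-1\ \text{ if } i\not\sim j .
\end{equation}
To do so, take $s_i=1$ when $\chi(e_{ii})=0$, and $s_i+s_j=1$ when $\chi(e_{ii})=-\chi(e_{jj})\neq0$. In the other cases $s_i+s_j\notin\Fp$. Note that $s_i-s_j\in\Fp$ implies $s_i=s_j$.

For $\la\in X$ put $\bar\la_i=s_i-1+\la_i\in\kk$ and $h(\la)=\#\{i\mid\bar\la_i\ne0\}$. A \emph{graded module} is an $X$-graded $U_\chi$-module $M$ such that $e_{ii}$ acts on $M_\la$ as $\bar\la_i$. Its character is $\ch M=\sum_\la\dim M_\la\,x^\la$. The simple $\h$-module $\uu(\la)$ of weight $\la$ is a Clifford module of dimension $2^{\lceil h(\la)/2\rceil}$. Inducing it from $\bb^+$ gives the baby Verma module $Z(\la)$, with simple quotient $L(\la)$, and
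\[
\ch Z(\la)=2^{\lceil h(\la)/2\rceil}x^\la\,\Psi,\qquad
\Psi=\prod_{i<j}\Big(1+\frac{x_j}{x_i}\Big)\frac{1-(x_j/x_i)^p}{1-x_j/x_i}.
\]
Forgetting gradings, the $L(\la)$ with $\la\in X/pX$ are the simple $U_\chi$-modules.

Let $I(\mu)$ be the graded injective hull of $L(\mu)$. It is free over $U_\chi(\n^+)$, so $\ch I(\mu)=\Psi\cdot\ch I(\mu)^{\n^+}$. The functor $M\mapsto M^{\n^+}_\la$ is represented by the module induced from the character $\la$ of $\h_{\bar0}\oplus\n^+$, which is filtered by $2^n/\dim\uu(\la)$ copies of $Z(\la)$. Hence
\begin{equation}\label{eq:recip}
\ch I(\mu)=\dim\End_\g(L(\mu))\cdot\Psi\cdot\sum_\la2^{\,n-\lceil h(\la)/2\rceil}[Z(\la):L(\mu)]\,x^\la .
\end{equation}

The centralizer $K$ of $\chi$ in $GL(n)$ is a product of general linear groups, one for each $\sim$-class $C$. An \emph{equivariant module} is a $U_\chi$-module with an even rational action of $K$, compatible with the adjoint action, such that each $\xi\in\operatorname{Lie}K\subset\g$ acts as the differential of the $K$-action plus the scalar $\zeta(\xi)=\sum_i(s_i-1)\xi_{ii}$. Such a module is graded by the diagonal torus. When $\chi=0$, every $Q(n)$-module is equivariant, and its equivariant endomorphisms are its $Q(n)$-endomorphisms.

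Let $H$ be the quotient of $K$ by its first Frobenius kernel. It is again a product of general linear groups, with weight lattice $pX$. We let $\g$ act trivially on $H$-modules. Let $F=\bigoplus_CF_C$ be the natural $H$-module, that is, the Frobenius twist of $\kk^n$. It is purely even, with basis vectors $f_j$ of weight $p\vep_j$. If $M,M'$ are equivariant, then $\operatorname{Lie}K$ acts trivially on $\Hom_\g(M,M')$, which is therefore an $H$-module.

\begin{lemma}\label{lem:equiv}
Every simple $U_\chi$-module $L$ has an equivariant structure, unique up to a character of $H$. The group $K$ acts trivially on $\End_\g(L)$. An equivariant module which over $\g$ is a sum of copies of $L$ has the form $L\ot Y$ for an $H$-module $Y$.
\end{lemma}

\begin{proof}
The connected group $K$ fixes the annihilator of $L$, and it acts on the simple superalgebra $U_\chi/\operatorname{Ann}L$ through conjugations by even units. This gives a projective representation of $K$ on $L$. It lifts to a linear one, since $K$ is a product of general linear groups. The action of $\operatorname{Lie}K\subset\g$ differs from the differential of the lift by a character $\zeta'$ of $\operatorname{Lie}K$. Comparing eigenvalues of the $e_{ii}$ shows that $\zeta'-\zeta$ is an $\Fp$-linear combination of the traces of the factors. A twist by determinants makes $\zeta'=\zeta$.

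An odd involution of $L$ is unique up to sign, so $K$ fixes it. For a module $M$ as in the last assertion, take $Y=\Hom_\g(L,M)$ if $\End_\g(L)=\kk$, and take the even part of this space otherwise. Uniqueness is the case $\dim Y=1$.
\end{proof}

\subsection{The module $\St$}
By \cite[Theorem~A]{WZ}, $Z(\la)$ is simple if $\bar\la_i+\bar\la_j\ne0$ and $\bar\la_i-\bar\la_j\notin\Fp^\times$ for all $i<j$. By \eqref{eq:s} this applies when $\bar\la=s$. Let $\St$ be this simple module, with a fixed equivariant structure. Let $\sigma\in X$ be its highest weight, and put
\[
\uu=\uu(\sigma)=\St_\sigma,\qquad E=\End_\g(\St)=\End_\h(\uu).
\]
Then $E$ is $\kk$ for even $n$, and a Clifford algebra on one generator for odd $n$. Since all $s_i\ne0$, every $\h$-module of weight $s$ is a direct sum of copies of $\uu$.

\begin{lemma}\label{lem:St}
\begin{enumerate}
\item For every ordering of $1,\dots,n$, the module $\St$ is the baby Verma module of highest weight $s$ for the corresponding Borel subalgebra.
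\item $\St$ is projective and injective.
\item Every indecomposable projective $U_\chi$-module is a summand of $\St\ot V^{\ot d}$ for some $d\le pn^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weights of $\St$ are $\sigma-\sum_{\alpha>0}m_\alpha\alpha$ with $0\le m_\alpha\le p$. For another ordering, the highest of them is obtained with all $m_\alpha\in\{0,p\}$, so it lies in $\sigma+pX$. Thus $\St$ is a quotient of the baby Verma module in question, and the dimensions agree.

(2) It suffices to split a graded extension $0\to L(\mu)\to M\to\St\to0$. Unless $\mu>\sigma$, the space $M_\sigma$ is killed by $\n^+$. It is semisimple over $\h$, so $\uu$ lifts and the extension splits. If $\mu>\sigma$, then all weights of $L(\mu)$ are at least $\mu-p\sum_{\alpha>0}\alpha$, which exceeds the lowest weight of $\St$. By (1), the same argument then works with $\bb^-$.

(3) The dual of $U_0(\g)$ is the coordinate ring of the first Frobenius kernel of $Q(n)$. It is spanned by products of at most $(p-1)n^2+n^2$ matrix coefficients of $V$. So it is a quotient of a sum of modules $V^{\ot d}$ with $d\le pn^2$, and it is a summand because it is projective. Hence every nonzero restricted module has a nonzero map to such a $V^{\ot d}$. Applying this to $\St^*\ot L$, we see that each simple module $L$ embeds in such a $\St\ot V^{\ot d}$, which is injective by (2).
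\end{proof}

By (1), the results below may be used with any ordering of the indices.

\subsection{Homomorphisms out of $\St$}
Let $W,W'$ be tensor products of copies of $V$ and $V^*$. For $g\in\Hom_\g(\St,\St\ot W)$, let $\langle g\rangle:\uu\to\uu\ot W$ be the restriction of $g$ to $\uu$ followed by the projection of $\St$ onto $\uu$. This is the expectation value of $g$ in the sense of \cite{EV}. For $g'\in\Hom_\g(\St,\St\ot W')$, put
\[
g*g'=(g\ot1)g':\St\to\St\ot W\ot W' .
\]

\begin{lemma}\label{lem:span}
\begin{enumerate}
\item The map $g\mapsto\langle g\rangle$ is an isomorphism of graded spaces $\Hom_\g(\St,\St\ot W)\to\Hom_\h(\uu,\uu\ot W)$. In particular, all weights of this space are weights of $W$ lying in $pX$.
\item Let $j_1\ge\dots\ge j_m$. The space $\Hom_\g(\St,\St\ot V^{\ot pm})$ is spanned in weight $p\sum_k\vep_{j_k}$ by the maps $w(g_1*\dots*g_m)$, where $w\in S_{pm}$ and $g_k\in\Hom_\g(\St,\St\ot V^{\ot p})$ has weight $p\vep_{j_k}$.
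\item The space $\Hom_\g(\St\ot V^{\ot pm},\St)$ is spanned by the maps $g_m(g_{m-1}\ot1)\cdots(g_1\ot1)w$, where $w\in S_{pm}$ and $g_k\in\Hom_\g(\St\ot V^{\ot p},\St)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection $\St\to\uu$ is a $\bb^-$-homomorphism. It embeds the simple module $\St$ in the module coinduced from $\uu$, which has the same dimension. Hence $\Hom_\g(\St,\St\ot W)\cong\Hom_{\bb^-}(\St,\uu\ot W)$. Now use $\St=U_\chi(\bb^-)\ot_{U_\chi(\h)}\uu$.

(2) Let $g:\St\to\St\ot V^{\ot l}$ have a weight $y$ supported on indices $\ge j$, and let $g':\St\to\St\ot V^{\ot p}$ have weight $p\vep_j$. We claim that
\[
\langle g*g'\rangle=(\langle g\rangle\ot1)\langle g'\rangle .
\]
For $v\in\uu$, the difference $g'v-\langle g'\rangle v$ is a sum of terms $v'\ot v''$ of weights $\sigma-\beta$ and $p\vep_j+\beta$, with $\beta>0$. The first nonzero entry $\beta_i$ is positive, and $i<j$ since $p\vep_j+\beta$ is a weight of $V^{\ot p}$. The component of $gv'$ in $\uu\ot V^{\ot l}$ lies in $\uu\ot(V^{\ot l})_{y-\beta}$. This space is zero because $(y-\beta)_i<0$, and the claim follows.

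Each $\uu\ot V_j^{\ot p}$ is a direct sum of copies of $\uu$. So the expectation values of the products $g_1*\dots*g_m$ span $\Hom_\h(\uu,\uu\ot V_{j_1}^{\ot p}\ot\dots\ot V_{j_m}^{\ot p})$. The translates of this space under $S_{pm}$ span the whole weight space, and (1) applies.

(3) The proof of (2) works for $V^*$, with $j_1\le\dots\le j_m$ and with the last nonzero entry of $\beta$ in place of the first. Assertion (3) follows by adjunction.
\end{proof}

\section{The Frobenius twist and the Sergeev operators}\label{sec:frob}

\subsection{The algebras $\B_d$}
The algebra $\Y_d$ acts on $V^{\ot d}$ by signed permutations and by the operators $c_1,\dots,c_d$, where a subscript indicates a tensor factor. The odd Casimir tensor
\[
\Theta=\sum_{i,j}(e_{ij}\ot\bar e_{ji}-\bar e_{ij}\ot e_{ji})
\]
is invariant under $\g$ and $GL(n)$. It defines an odd $\g$-endomorphism of $M\ot V$, natural in $M$. The flip of $\kk^{1|1}\ot\kk^{1|1}$ equals $\pm\frac12(a_1-a_2)(c_1-c_2)$, and it follows that
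\begin{equation}\label{eq:VV}
\Theta=\pm(12)(c_1-c_2)\quad\text{on } V\ot V .
\end{equation}

Let $\B_d\subset\End_\g(\St\ot V^{\ot d})^K$ be the subalgebra generated by $E$, by $\Y_d$, and by $\Theta$ acting on $\St$ and the first factor $V$. Let $\theta_k$ be $\Theta$ acting on $(\St\ot V^{\ot k-1})\ot V$, extended by the identity. By \eqref{eq:VV}, $\theta_k\in\B_d$. By naturality the operators $\theta_k^2$ commute with each other.

Put $q(t)=t(t+1)$. For $\mathbf j=(j_1,\dots,j_d)$ put $V_{\mathbf j}=V_{j_1}\ot\dots\ot V_{j_d}$. The next computation is familiar in characteristic zero; compare \cite{HKS, BD}.

\begin{lemma}\label{lem:filt}
The submodules of $\St\ot V^{\ot d}$ generated by the $\uu\ot V_{\mathbf i}$ with $\mathbf i\le\mathbf j$ lexicographically form a filtration. Its layer $\mathbf j$ is induced from $\uu\ot V_{\mathbf j}$, with $\n^+$ acting trivially. The operator $\theta_k$ preserves the filtration. Put $j=j_k$ and $\la=\sigma+\vep_{j_1}+\dots+\vep_{j_{k-1}}$. On layer $\mathbf j$, the operator $\theta_k$ is induced by
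\begin{equation}\label{eq:theta}
\bar\la_j\,a_k-\bar e_{jj}\big|_{\uu\ot V_{j_1}\ot\dots\ot V_{j_{k-1}}},
\end{equation}
and $\theta_k^2$ acts as $q(\bar\la_j)$.
\end{lemma}

\begin{proof}
By induction it is enough to consider $Z\ot V$, where $Z$ is induced from an $\h$-module $R$ of weight $\la$. The filtration comes from the tensor identity. On $R\ot V_j$ we have $\Theta=\sum_{i\le j}(e_{ji}\ot\bar e_{ij}-\bar e_{ji}\ot e_{ij})$. Let $i<j$ and $\xi\in\g$. On $R\ot V_i$ we have $\xi\ot1\equiv-1\ot\xi$ modulo the submodule generated by $R\ot V_i$. So the $i$th term is congruent to $1\ot(\bar e_{ji}e_{ij}-e_{ji}\bar e_{ij})$, which is zero on $V$. The term $i=j$ is \eqref{eq:theta}. Its two summands anticommute, and their squares are $\bar\la_j^2$ and $\bar\la_j$.
\end{proof}

\subsection{Splitting off the Frobenius twist}
By Lemma~\ref{lem:St}, $\St\ot V^{\ot p}$ is uniquely the direct sum of an $\St$-isotypic module $P$ and a module with no composition factor $\St$.

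\begin{proposition}\label{prop:base}
The equivariant module $P$ is the sum of $2^p$ copies of $\St\ot F_C$ for each class $C$, up to parity. Every equivariant endomorphism of $P$, extended by zero, belongs to $\B_p$.
\end{proposition}

\begin{proof}
We first show that the eigenvalues of $\theta_1^2,\dots,\theta_p^2$ separate the layers $(j,\dots,j)$, $j\in C$, from all others. Put
\[
R_\la(z)=\prod_{i=1}^n\frac{z-q(\bar\la_i)}{z-q(\bar\la_i-1)} .
\]
With $t=\bar\la_j$ we have
\[
R_{\la+\vep_j}/R_\la=(z-q(t+1))(z-q(t-1))/(z-q(t))^2 .
\]
This depends only on $q(t)$, since $q(t')=q(t)$ exactly when $t'\in\{t,-1-t\}$. So if a layer of highest weight $\la$ has the same eigenvalues as $(j,\dots,j)$, then $R_\la=R_{\sigma+p\vep_j}=R_\sigma$.

By \eqref{eq:s} the fraction $R_\sigma$ is reduced, so $R_\la$ has the same numerator and denominator. Suppose $\bar\la_l\ne s_l$. As $\bar\la_l\in s_l+\Fp$, it differs from every $s_i$. The numerators then give $\bar\la_l=-1-s_i$ for some $i$, and the denominators give $\bar\la_l=1-s_{i'}$ for some $i'$. Thus $s_{i'}-s_i=2$, which is impossible. Hence $\la\in\sigma+pX$, and the layer is $(j',\dots,j')$. Finally, $q(s_{j'})=q(s_j)$ forces $j'\sim j$.

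The layers $(j,\dots,j)$ with $j\in C$ therefore make up a simultaneous generalized eigenspace $P_C$, and the projection onto $P_C$ lies in $\B_p$. Each of these layers is a sum of $2^p$ copies of $\St$, shifted by $p\vep_j$. A layer with highest weight outside $\sigma+pX$ has no nonzero map to $\St$. Hence $P=\bigoplus_CP_C$. By Lemma~\ref{lem:equiv}, $P_C=\St\ot Y$ with $\ch Y=2^p\ch F_C$. Simple $H$-modules have no self-extensions, so $Y$ is a sum of copies of $F_C$. In particular $\dim\End_\g(P_C)^K=4^p\dim E$.

It remains to see that the image of $\B_p$ in $\End(P_C)$ has at least this dimension. Reorder the indices so that $1\in C$. Then $\uu\ot V_1^{\ot p}$ is the highest weight space of $P_C$. On it, the conjugates of $\theta_1$ under $S_p$ act as $z_k=s_1a_k-\bar e_{11}|_\uu$, $1\le k\le p$. These operators anticommute with $c_1,\dots,c_p$, and
\[
z_kz_l+z_lz_k=2(s_1^2\delta_{kl}+s_1).
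\]
The matrix $(s_1^2\delta_{kl}+s_1)$ has determinant $s_1^{2p-2}(s_1^2+ps_1)=s_1^{2p}\ne0$. So the $z_k$ and $c_k$ generate a nondegenerate Clifford algebra of dimension $4^p$, which supercommutes with $E$. Its tensor product with $E$ is a simple superalgebra, and so acts faithfully.
\end{proof}

Since $c_1$ is an odd automorphism of $P$, we can fix even equivariant maps
\[
\iota:\St\ot F\to\St\ot V^{\ot p},\qquad\pi:\St\ot V^{\ot p}\to\St\ot F,\qquad\pi\iota=1 .
\]
Proposition~\ref{prop:base} has the following consequences.
\begin{enumerate}
\item[(F1)] If $\phi\in\End_\g(\St\ot F)^K$, then $\iota\phi\pi\in\B_p$.
\item[(F2)] Each homomorphism $\St\to\St\ot V^{\ot p}$ of weight $p\vep_j$ has the form $v\mapsto b\,\iota(v\ot f_j)$ with $b\in\B_p$. The maps $(1\ot f^*)\pi b$, with $f^*\in F^*$ and $b\in\B_p$, span $\Hom_\g(\St\ot V^{\ot p},\St)$.
\end{enumerate}

\subsection{Admissible maps}
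Let $Y$ be a purely even $H$-module. A $\g$-homomorphism $\phi:\St\ot W\to\St\ot W'$ gives a $\g$-homomorphism
\[
\phi^Y:\St\ot Y\ot W\to\St\ot Y\ot W'
\]
which leaves the factor $Y$ alone. Put $M_{m,d}=\St\ot F^{\ot m}\ot V^{\ot d}$. Applying $\iota$ to $\St$ and the last factor $F$ gives $\iota_{m,d}:M_{m,d}\to M_{m-1,p+d}$, and $\pi$ gives a left inverse $\pi_{m,d}$. Let $\tilde\iota:M_{m,d}\to M_{0,pm+d}$ and $\tilde\pi:M_{0,pm+d}\to M_{m,d}$ be the iterated composites, so that $\tilde\pi\tilde\iota=1$.

Suppose $pm+d=pm'+d'$. We call a map $\phi:M_{m,d}\to M_{m',d'}$ \emph{admissible} if $\tilde\iota\phi\tilde\pi\in\B_{pm+d}$. Admissible maps are equivariant. They are closed under linear combinations, composition, and $\phi\mapsto\phi\ot1_V$.

\begin{proposition}\label{prop:adm}
\begin{enumerate}
\item The identity maps and the maps $\iota_{m,d},\pi_{m,d}$ are admissible. If $\phi$ is admissible, so is $\phi^F$.
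\item The space $\Hom_\g(\St,M_{0,pm})$ is spanned by the maps $v\mapsto\phi(v\ot f)$, where $f\in F^{\ot m}$ and $\phi:M_{m,0}\to M_{0,pm}$ is admissible. The space $\Hom_\g(M_{0,pm},\St)$ is spanned by the maps $(1\ot f^*)\psi$, where $f^*\in(F^*)^{\ot m}$ and $\psi:M_{0,pm}\to M_{m,0}$ is admissible.
\item For every $\alpha\in\End_K(F^{\ot m})$, the endomorphism $1\ot\alpha$ of $M_{m,0}$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show by induction on $m$ that $b^{F^{\ot m}}$ is admissible for all $d$ and all $b\in\B_d$. This is clear for $m=0$. For $m>0$ it suffices to treat generators. If $b\in E$, then
\[
\iota_{m,0}(b\ot1)\pi_{m,0}=\big(\iota(b\ot1_F)\pi\big)^{F^{\ot m-1}},
\]
which is admissible by (F1) and induction. So $b\ot1$ is admissible. For $b=1$ this says that the idempotent $e=\tilde\iota\tilde\pi$ on $M_{0,pm}$ lies in $\B_{pm}$. If $b\in\Y_d$, then $\tilde\iota\,b^{F^{\ot m}}\tilde\pi=e\ot b$. If $b=\theta_1$, then $b^{F^{\ot m}}$ is $\Theta$ acting on $M_{m,0}\ot V$, because $\g$ kills $F$. Naturality gives $\tilde\iota\,b^{F^{\ot m}}\tilde\pi=\theta_{pm+1}(e\ot1)$. This completes the induction.

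For $\phi=1$, $\iota_{m,d}$ or $\pi_{m,d}$ we have $\tilde\iota\phi\tilde\pi=e\ot1$, so these maps are admissible. Any admissible $\phi$ is a composite $\tilde\pi b\tilde\iota$ with $b\in\B_{pm+d}$. Since $\iota_{m,d}^F=\iota_{m+1,d}$ and $\pi_{m,d}^F=\pi_{m+1,d}$, it follows that $\phi^F$ is admissible.

(2) If $g=\phi(\,\cdot\ot f)$ and $g'=\phi'(\,\cdot\ot f')$ with $f\in F^{\ot m}$, then
\begin{equation}\label{eq:star}
g*g'=(\phi\ot1)(\phi')^{F^{\ot m}}(\,\cdot\ot f\ot f').
\end{equation}
So the first assertion follows from (1), (F2) and Lemma~\ref{lem:span}(2). If $g=(1\ot f^*)\psi$ and $g'=(1\ot f'^*)\psi'$, then $g'(g\ot1)=(1\ot f^*\ot f'^*)(\psi')^{F^{\ot m}}(\psi\ot1)$. So the second assertion follows from Lemma~\ref{lem:span}(3).

(3) If $1\ot\alpha$ is admissible, then so are
\[
1\ot1_F\ot\alpha=(1\ot\alpha)^F,\qquad
1\ot\alpha\ot1_F=\pi_{m+1,0}(1\ot\alpha\ot1_{V^{\ot p}})\iota_{m+1,0}.
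\]
By Schur--Weyl duality for general linear groups \cite{DP}, the algebra $\End_K(F^{\ot m})$ is generated by adjacent flips and by projections of single factors onto the $F_C$. The projections are admissible by (F1). It remains to treat the flip of $F\ot F$.

Let $i\in C$ and $j\in C'$ be distinct indices, and use an ordering in which $j$ precedes $i$. Apply Lemma~\ref{lem:span}(2) to the map $v\mapsto\tilde\iota(v\ot f_j\ot f_i)$. By (F2) and \eqref{eq:star}, this map equals $v\mapsto\phi(v\ot f_i\ot f_j)$ for an admissible $\phi$. Hence
\[
\tilde\pi\phi(v\ot f_i\ot f_j)=v\ot f_j\ot f_i\qquad(v\in\St).
\]
The vector $f_i\ot f_j$ generates the $K$-module $F_C\ot F_{C'}$, and $\tilde\pi\phi$ is equivariant. So $\tilde\pi\phi$ is the flip on $\St\ot F_C\ot F_{C'}$. The only pairs not covered are $C=C'$ with $|C|=1$, where the flip is the identity. Composing with the projections and summing gives the flip of $F\ot F$.
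\end{proof}

For an endomorphism $\phi$ of $M_{m,d}$, a vector $f\in F^{\ot m}$ and $f^*\in(F^*)^{\ot m}$, let $\phi_{f^*,f}$ be the endomorphism of $\St\ot V^{\ot d}$ obtained by inserting $f$, applying $\phi$ and contracting with $f^*$.

\begin{proposition}\label{prop:gen}
The algebra $\End_\g(\St\ot V^{\ot d})$ is spanned by the maps $\phi_{f^*,f}$, where $\phi$ is an admissible endomorphism of some $M_{m,d}$ with $m\le d/p+n^2$.
\end{proposition}

\begin{proof}
Put $W=V^{\ot d}$ and let $u\in\End_\g(\St\ot W)$. Let $u^\sharp:\St\to\St\ot W^*\ot W$ be adjoint to $u$, and let $w$ be the flip of $W\ot W$. Then
\[
u=(1\ot\mathrm{ev}\ot1_W)(1\ot w)(u^\sharp\ot1_W).
\]
The module $\St\ot W^*$ is projective. By Lemma~\ref{lem:St}(3), its identity is a sum $\sum_i\beta_i\alpha_i$ of maps factoring through modules $\St\ot V^{\ot d_i}$ with $d_i\le pn^2$. Inserting this sum gives
\[
u=\sum_i(g'_i\ot1_W)(1\ot w)(g_i\ot1_W),
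\]
where $g_i=(\alpha_i\ot1_W)u^\sharp$ maps $\St$ to $\St\ot V^{\ot d_i+d}$, and $g'_i=(1\ot\mathrm{ev})(\beta_i\ot1_W)$ maps in the opposite direction. By Lemma~\ref{lem:span}(1), $g_i=0$ unless $d_i+d=pm$ for some $m$. Expand $g_i$ and $g_i'$ by Proposition~\ref{prop:adm}(2). Since $1\ot w\in\B_{pm+d}$, the maps $(\psi\ot1_W)(1\ot w)(\phi\ot1_W)$ that appear are admissible endomorphisms of $M_{m,d}$.
\end{proof}

\section{A Sergeev duality near the Steinberg weight}\label{sec:duality}

\subsection{The module $\Sigma$}
Fix $r\ge1$. Let $\rho\in X$ have the entries $|C|,\dots,2,1$ along each class $C$, and put $\kappa=p(p^r-1)\rho$. Let $\Sigma$ be the simple $H$-module of highest weight $\kappa$. Up to a character, it is the $r$th Steinberg module of $H$. Write $H_r$ for the $r$th Frobenius kernel of $H$, and $T$ for the diagonal torus of $H$.

We use the following standard facts; see \cite[II.9--II.11 and II.E]{Jan}. The module $\Sigma$ is tilting. Over $H_rT$ it is a simple, projective and injective baby Verma module, and the baby Verma module of highest weight $\kappa+\nu$ has character $x^\nu\ch\Sigma$. By reciprocity, the injective hull of the simple $H_rT$-module of highest weight $\kappa+\nu$ has character
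\begin{equation}\label{eq:Qr}
\ch\Sigma\cdot(x^\nu+\text{a sum of higher monomials}).
\end{equation}
We also use that an indecomposable tilting module of a general linear group is a summand of a tensor power of the natural module if its highest weight is a $p$-regular partition \cite{BK1}. In particular $\Sigma$ is a summand of $F^{\ot m_0}$, where $m_0=|\kappa|/p$.

Call an $H$-module \emph{small} if all entries of all its weights have absolute value less than $p^{r+1}$.

\begin{lemma}\label{lem:small}
If $Y$ is small, then $(Y\ot\End\Sigma)^K=(Y\ot\End\Sigma)^{H_r}$. The functor $Y\mapsto(Y\ot\End\Sigma)^K$ is exact on small modules.
\end{lemma}

\begin{proof}
Over $H_rT$, the module $Y\ot\Sigma$ is filtered by baby Verma modules of highest weights $\kappa+\nu$, with $\nu$ running over the weights of $Y$. Only those with $\nu\in p^{r+1}X$ contribute to $\Hom_{H_r}(\Sigma,Y\ot\Sigma)$, and they contribute the weight $\nu$. So this $H$-module has no nonzero weight, and is therefore trivial. Exactness follows since $\Sigma$ is projective over $H_r$.
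\end{proof}

\subsection{The duality theorem}
Choose an idempotent $e_\Sigma\in\End_K(F^{\ot m_0})$ with image $\Sigma$. By Proposition~\ref{prop:adm}(3), $e=\tilde\iota(1\ot e_\Sigma)\tilde\pi$ is an idempotent of $\B_{|\kappa|}$. Its image is isomorphic to $\St\ot\Sigma$. Put
\[
M=\St\ot\Sigma\ot V^{\ot d},\qquad A=\End_\g(\St\ot V^{\ot d}),
\]
and consider the condition
\begin{equation}\label{eq:bound}
d/p+n^2+1<p^r .
\end{equation}

\begin{theorem}\label{th:duality}
If \eqref{eq:bound} holds, then $e\,\B_{|\kappa|+d}\,e=\End_\g(M)^K$.
\end{theorem}

\begin{proof}
We must show that each equivariant endomorphism of $M$, extended by zero to $M_{m_0,d}$, is admissible. By Proposition~\ref{prop:gen} there is a surjection of $H$-modules
\[
\bigoplus_i(F^*)^{\ot m_i}\ot F^{\ot m_i}\longrightarrow A,\qquad f^*\ot f\mapsto(\phi_i)_{f^*,f},
\]
with $\phi_i$ admissible and $m_i\le p^r-2$. These modules are small. By Lemma~\ref{lem:small}, the map stays surjective after tensoring with $\End\Sigma$ and taking $K$-invariants. The target then becomes $\End_\g(M)^K$.

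So consider one summand, with $m=m_i$ and $\phi=\phi_i$. Put $\Sigma'=\Sigma\ot(F^*)^{\ot m}$. An invariant in this summand is a $K$-homomorphism $\alpha:\Sigma\to\Sigma'\ot F^{\ot m}$. Its image in $\End_\g(M)$ is
\begin{equation}\label{eq:comp}
(1\ot\beta\ot1)\,\phi^{\Sigma'}\,(1\ot\alpha\ot1),
\end{equation}
where $\beta:\Sigma'\ot F^{\ot m}\to\Sigma$ is the contraction.

The $H$-module $\Sigma'$ is tilting. By Brauer's formula, its Weyl factors have highest weights $p((p^r-1)\rho-y)$ with $y\in\Z_{\ge0}^n$ and $|y|=m$. Since $m\le p^r-2$, the weight $(p^r-1)\rho-y$ is positive and strictly decreasing along each class. Hence $\Sigma'$ is a summand of a direct sum of copies of $F^{\ot m_0-m}$. So \eqref{eq:comp}, extended by zero, is a sum of maps
\[
(1\ot\beta'\ot1)\,\phi^{F^{\ot m_0-m}}\,(1\ot\alpha'\ot1),\qquad\alpha',\beta'\in\End_K(F^{\ot m_0}).
\]
These are admissible by Proposition~\ref{prop:adm}.
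\end{proof}

\subsection{The indecomposable summands}
We say that a weight $\mu$ \emph{occurs in degree $d$} if the grading of $L(\mu)$ comes from an equivariant structure and $L(\mu)$ embeds in $\St\ot V^{\ot d}$ as a graded module, up to parity. Necessarily $d=|\mu|-|\sigma|$.

\begin{lemma}\label{lem:occur}
Each class in $X/pX$ contains a weight which occurs in some degree $d\le pn^3$. If $\mu$ occurs in degree $d$, then $\mu+(p,\dots,p)$ occurs in degree $d+pn$.
\end{lemma}

\begin{proof}
If $L(\la)$ embeds in $\St\ot V^{\ot d}$, then $L(\la+p\vep_j)$ embeds in $M_{1,d}$, and hence in $\St\ot V^{\ot d+p}$. This gives the second assertion.

Let $L=L(\la)$ be equivariant. By Lemma~\ref{lem:St}(3), for some $d\le pn^2$ the $L$-isotypic part $L\ot Y$ of the socle of $\St\ot V^{\ot d}$ is nonzero. Let $\nu$ be a weight of $Y$, and let $i\sim j$. Then $\nu-(ij)\nu$ is a weight of $\End Y$. This algebra is a subquotient of $A$, by injectivity of $\St\ot V^{\ot d}$. By Lemma~\ref{lem:span}(1), the weights of $A$ are weights of $(V^*)^{\ot d}\ot V^{\ot d}$. Hence $|\nu_i-\nu_j|\le pn^2$. So there is $y\in p\Z_{\ge0}^n$ with $|y|\le(n-1)pn^2$ such that $\nu+y$ is a character of $H$. Then $\la+\nu+y$ occurs in degree $d+|y|\le pn^3$.
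\end{proof}

\begin{proposition}\label{prop:summands}
Assume \eqref{eq:bound}.
\begin{enumerate}
\item Each indecomposable equivariant summand $Q$ of $M$ has character $\Psi\cdot\ch\Sigma\cdot\gamma_Q$, where $\gamma_Q$ is a Laurent polynomial with nonnegative coefficients which has a least exponent $b(Q)\in X$.
\item If $\mu$ occurs in degree $d$, then up to isomorphism and parity there is exactly one such $Q$ with $b(Q)=\mu$. It satisfies $\ch Q=\ch I(\mu)\cdot\ch\Sigma$, and $\End_\g(Q)^K$ modulo its radical is $\End_\g(L(\mu))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give each simple $U_\chi$-module $L$ an equivariant structure, with highest weight $\mu_L$. For (2), arrange that $\mu$ is one of the $\mu_L$. The socle of $\St\ot V^{\ot d}$ is $\bigoplus_LL\ot Y_L$ for some $H$-modules $Y_L$. As $\St\ot V^{\ot d}$ is injective, restriction to the socle maps $A$ onto $\prod_L\End_\g(L)\ot\End Y_L$ with nilpotent kernel. The module $A$ is small, so Lemma~\ref{lem:small} gives a surjection with nilpotent kernel
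\[
\End_\g(M)^K\longrightarrow\prod_L\End_\g(L)\ot\End_K(Y_L\ot\Sigma).
\]
Hence the summands $Q$ correspond bijectively to pairs $(L,Q')$, where $Q'$ is an indecomposable $H$-summand of $Y_L\ot\Sigma$, all up to isomorphism and parity. Moreover $\End_\g(Q)^K$ modulo its radical is $\End_\g(L)$. As a graded module, $Q$ is injective with socle $L\ot Q'$. Therefore $\ch Q=\ch I(\mu_L)\cdot\ch Q'$.

Applying Lemma~\ref{lem:small} to $\End Y_L$ shows that $Y_L\ot\Sigma$ has the same endomorphisms over $H$ as over $H_rT$. So $Q'$ is an indecomposable injective $H_rT$-module, and its character is \eqref{eq:Qr} for some $\nu\in pX$. With \eqref{eq:recip} this proves (1), and $b(Q)=\mu_L+\nu$.

Thus $b(Q)=\mu$ if and only if $L=L(\mu)$ and $\nu=0$. The condition $\nu=0$ means $\ch Q'=\ch\Sigma$, that is, $Q'\cong\Sigma$. It remains to see that $\Sigma$ is a summand of $Y_L\ot\Sigma$. Since $\mu$ occurs in degree $d$, zero is a weight of $Y_L$. So $\Sigma$ appears in the baby Verma filtration of $Y_L\ot\Sigma$. It splits off over $H_rT$, and therefore over $H$.
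\end{proof}

\section{The irreducible characters of $Q(n)$}\label{sec:restricted}

In this section $\chi=0$. Thus $s=(1,\dots,1)$, $K=GL(n)$, and $\kappa$ is as in Theorem~A. We use two results of \cite[\S9]{BK3}. The irreducible $Q(n)$-module with a restricted highest weight $\mu$ remains simple over $\g$, so it is an equivariant structure on $L(\mu)$. Every irreducible $Q(n)$-module is the tensor product of such a module with the Frobenius twist of an irreducible $GL(n)$-module.

\subsection{Summands of tensor space}
For a simple $\Y_N$-module $D$, let $\ep_D$ be a primitive idempotent with $\ep_DD\ne0$. Let $P_\nu=P_\nu(x_1,\dots,x_n)$ be Schur's $P$-function. The $P_\nu$, for strict partitions $\nu$ of length $\ell(\nu)\le n$, are linearly independent. By Sergeev duality in characteristic zero \cite{Ser}, the multiplicities of $S(\nu)$ in the weight spaces of $V^{\ot N}$ have generating function $2^{\lfloor\ell(\nu)/2\rfloor}P_\nu$. Lifting $\ep_D$ to characteristic zero, we obtain
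\begin{equation}\label{eq:column}
\ch\ep_DV^{\ot N}=\dim\End(D)\sum_{\ell(\nu)\le n}2^{\lfloor\ell(\nu)/2\rfloor}[S(\nu):D]\,P_\nu .
\end{equation}
Put $\Alt(x^\nu)=\det(x_i^{\nu_j})$. If $\ell(\nu)=n$, then
\begin{equation}\label{eq:P}
P_\nu=\Alt(x^\nu)\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}.
\end{equation}
For $\sigma=(1+p(n-1),\dots,1+p,1)$, this formula and Weyl's formula give
\begin{equation}\label{eq:Psigma}
P_\sigma=x^\sigma\Psi,\qquad P_{\sigma+\kappa}=P_\sigma\cdot\ch\Sigma .
\end{equation}

The partition $\sigma$ is a $p$-bar core, so $S(\sigma)$ has defect zero; this can also be read off from Schur's degree formula. Its reduction is therefore simple and projective, occurs in no other $S(\nu)$, and has an odd automorphism exactly when $n$ is odd. Let $\ep\in\Y_{|\sigma|}$ be its primitive idempotent. By \eqref{eq:column} and \eqref{eq:Psigma}, $\ep V^{\ot|\sigma|}$ has the character of the simple module $Z(\sigma)$. So we may take $\St=\ep V^{\ot|\sigma|}$. The division superalgebra $\ep\Y_{|\sigma|}\ep$ has the same dimension as $E$, and hence maps onto $E$. With \eqref{eq:VV}, it follows that $\B_k$ lies in the image of $\ep\Y_{|\sigma|+k}\ep$ for every $k$.

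\begin{theorem}\label{th:sergeev}
Let $N_0=|\sigma+\kappa|$. There is a simple $\Y_{N_0}$-module $D_0$ whose idempotent $e_0$ satisfies $e_0V^{\ot N_0}\cong\St\ot\Sigma$. If \eqref{eq:bound} holds, then $e_0\Y_{N_0+d}\,e_0\to\End_{Q(n)}(M)$ is surjective.
\end{theorem}

\begin{proof}
Lift $e\in\B_{|\kappa|}$ to an idempotent $e_0\in\ep\Y_{N_0}\ep$. Since $\St\ot\Sigma$ is an irreducible $Q(n)$-module, $e_0$ can be chosen primitive. The second assertion is then Theorem~\ref{th:duality}.
\end{proof}

\subsection{The multiplicity formula}
Define the \emph{support} of a simple $\Y_N$-module $D$ to be the set of $\nu$ with $\ell(\nu)\le n$ and $[S(\nu):D]\ne0$. By \eqref{eq:Psigma}, the support of $D_0$ is $\{\sigma+\kappa\}$.

\begin{theorem}\label{th:main}
Let $\mu$ be restricted with $2pn^3\le|\mu|<p^r$, and let $N=|\mu+\kappa|$. There is a unique simple $\Y_N$-module $D(\mu)$ whose restriction to $\Y_{N_0}$ has the composition factor $D_0$ and whose support has lexicographically least element $\mu+\kappa$. For all $\la\in X$,
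\[
[S(\la+\kappa):D(\mu)]=2^{\lceil n/2\rceil-\lceil h(\la)/2\rceil}\,[Z(\la):L(\mu)] .
\]
\end{theorem}

\begin{proof}
Put $d=|\mu|-|\sigma|=N-N_0$. Since $|\sigma|\le pn^3$, we have $d\ge pn^3$. Hence $d/p+n^2+1\le d<p^r$, so \eqref{eq:bound} holds. By Lemma~\ref{lem:occur}, some $\mu'\in\mu+pX$ occurs in a degree at most $pn^3$. By Lemma~\ref{lem:equiv}, $\mu-\mu'$ is a multiple of $(p,\dots,p)$. The multiple is nonnegative because $d\ge pn^3$. So $\mu$ occurs in degree $d$.

Consider the simple $\Y_N$-modules $D$ with $e_0D\ne0$ and nonempty support. By Theorem~\ref{th:sergeev} and lifting of idempotents, $D\mapsto Q=\ep_DV^{\ot N}$ is a bijection from these to the indecomposable summands of $M$, up to isomorphism and parity. Moreover $\dim\End(D)$ is the dimension of $\End_{Q(n)}(Q)$ modulo its radical.

We expand $\ch Q$ in $P$-functions. By Proposition~\ref{prop:summands} and \eqref{eq:Psigma},
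\[
\ch Q=P_{\sigma+\kappa}\cdot x^{-\sigma}\gamma_Q .
\]
So $x^{-\sigma}\gamma_Q$ is symmetric. Over a decomposition of $M$, these Laurent polynomials have nonnegative coefficients and add up to a multiple of $(x_1+\dots+x_n)^d$. Hence $x^{-\sigma}\gamma_Q$ is a homogeneous polynomial of degree $d$. Write $\gamma_Q=\sum_\la\gamma_\la x^\la$. Consecutive parts of $\sigma+\kappa$ differ by $p^{r+1}>d$, so $\la+\kappa$ is a strict partition of length $n$ whenever $\gamma_\la\ne0$. Multiplication by a symmetric polynomial commutes with $\Alt$, so \eqref{eq:P} gives
\[
\ch Q=\sum_\la\gamma_\la P_{\la+\kappa}.
\]
Comparing with \eqref{eq:column}, we find
\begin{equation}\label{eq:compare}
\dim\End(D)\cdot2^{\lfloor n/2\rfloor}[S(\la+\kappa):D]=\gamma_\la\qquad(\la\in X).
\end{equation}
In particular, the least element of the support of $D$ is $b(Q)+\kappa$. Existence and uniqueness of $D(\mu)$ now follow from Proposition~\ref{prop:summands}(2). For $D=D(\mu)$, that proposition and \eqref{eq:recip} give
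\[
\gamma_\la=\dim\End(D)\cdot2^{\,n-\lceil h(\la)/2\rceil}[Z(\la):L(\mu)].
\]
Substituting this in \eqref{eq:compare} completes the proof.
\end{proof}

For $n=1$ the formula recovers the familiar fact that the reduction of the basic spin module $S((N))$ has length $2$ if $p\mid N$, and is simple otherwise.

\subsection{Reading off the characters}
One does not need to identify $D_0$ in order to use Theorem~\ref{th:main}. Keep its notation, and let $\mathcal D$ be the set of simple $\Y_N$-modules $D$ such that
\begin{enumerate}
\item[(i)] the restriction of $D$ to $\Y_{N_0}$ has a composition factor with support $\{\sigma+\kappa\}$;
\item[(ii)] the lexicographically least element of the support of $D$ is $\mu+\kappa$.
\end{enumerate}
The class of each $D$ is a rational combination of the classes of the $S(\nu)$. So $\mathcal D$ is determined by the decomposition matrices of $\Y_{N_0}$ and $\Y_N$ together with the branching rule in characteristic zero.

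\begin{proposition}\label{prop:locate}
We have $D(\mu)\in\mathcal D$. Among all $D\in\mathcal D$, the vector
\[
\dim\End(D)\cdot\big([S(\nu):D]\big)_{\ell(\nu)\le n}
\]
is smallest in every entry for $D=D(\mu)$.
\end{proposition}

\begin{proof}
The first assertion is clear. Let $D\in\mathcal D$, and let $D'$ be a composition factor as in (i). By \eqref{eq:column}, the character of $\ep_{D'}V^{\ot N_0}$ is a multiple of $\ch(\St\ot\Sigma)$. So all its composition factors over $\g$ are $\St$, and it equals $\St\ot Y$ with $\ch Y$ a multiple of $\ch\Sigma$. As $\Sigma$ has no self-extensions, $Y$ is a sum of copies of $\Sigma$. Hence $\ep_DV^{\ot N}$ is a summand of a sum of copies of $M$. By the Krull--Schmidt theorem it is a sum of indecomposable summands $Q$ of $M$. By (ii), one of them has $b(Q)=\mu$. Now apply \eqref{eq:column}.
\end{proof}

\begin{theorem}\label{th:equiv}
The decomposition matrices of the $\Y_N$ determine the characters of all simple restricted $\mathfrak q(n)$-modules. The irreducible characters of all the $Q(n)$ determine, and are determined by, the decomposition matrices of all the $S_N$ and $\Y_N$.
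\end{theorem}

\begin{proof}
The numbers $\dim\End(D)$ are known from the classification of simple $\Y_N$-modules \cite{BK2}. Since $[Z(\mu):L(\mu)]=1$, Theorem~\ref{th:main} and Proposition~\ref{prop:locate} determine all $[Z(\la):L(\mu)]$. The identity
\[
\dim L(\la)_\nu=\dim Z(\la)_\nu-\sum_{\nu\le\mu<\la}[Z(\la):L(\mu)]\dim L(\mu)_\nu
\]
then computes $\ch L(\la)$ by induction on the height of $\la-\nu$. This proves the first assertion. The irreducible characters of $GL(n)$ are determined by decomposition numbers of symmetric groups \cite{Er}. So the tensor product theorem gives all irreducible characters of $Q(n)$.

Conversely, the irreducible characters of $Q(N)$ determine the decomposition matrix of $\Y_N$ through the Schur functor \cite{BK2}. They include the Frobenius twists of the irreducible characters of $GL(N)$, which determine the decomposition matrix of $S_N$.
\end{proof}

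\section{Multiplicities for semisimple $p$-characters}\label{sec:ss}

We return to an arbitrary semisimple $\chi$. The degenerate affine Sergeev superalgebra of rank $k$ is generated by $\Y_k$ and $k$ polynomial generators. It acts on $\St\ot V^{\ot k}$, with the $l$th polynomial generator acting as a nonzero multiple of $\theta_lc_l$; see \cite{HKS}, and \cite{BCK} for arbitrary odd characteristic. Let $\HH_k$ be its tensor product with $E$, so that one Clifford generator is added when $n$ is odd. Then $\HH_k$ maps onto $\B_k$.

Let $y\in\Z_{\ge0}^n$ with $|y|=k$, and let $\mathbf j$ be the weakly increasing sequence in which $i$ occurs $y_i$ times. Let $\HH_y\subset\HH_k$ be the parabolic subalgebra in which $S_k$ is replaced by $S_{y_1}\times\dots\times S_{y_n}$. Define
\[
\Delta(y)=\HH_k\ot_{\HH_y}(\uu\ot V_{\mathbf j}),
\]
where the $\theta_l$ act on $\uu\ot V_{\mathbf j}$ by \eqref{eq:theta}. The next proof shows that this is an action. Thus $\Delta(y)$ is induced from the segments $(s_i,s_i+1,\dots,s_i+y_i-1)$, in the manner of the standard modules of \cite{HKS}.

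\begin{lemma}\label{lem:Delta}
The weight space of weight $\sigma+y$ in the $\n^-$-coinvariants of $\St\ot V^{\ot k}$ is isomorphic to $\Delta(y)$.
\end{lemma}

\begin{proof}
This weight space is $\uu\ot(V^{\ot k})_y$, with the natural action of $E$ and $\Y_k$. The sequence $\mathbf j$ is lexicographically least among those of weight $y$. By Lemma~\ref{lem:filt}, the subspace $\uu\ot V_{\mathbf j}$ is therefore stable under the $\theta_l$, which act by \eqref{eq:theta}. It generates the weight space under $S_k$. The resulting surjection from $\Delta(y)$ is bijective, since $\HH_k$ is free over $\HH_y$ of rank $k!/\prod_iy_i!$.
\end{proof}

By Lemma~\ref{lem:occur}, the next theorem covers every simple $U_\chi$-module as soon as $p^r>2n^3+1$.

\begin{theorem}\label{th:ss}
Let $\mu$ occur in degree $d$, assume \eqref{eq:bound}, and put $k=|\kappa|+d$. There is a simple $\HH_k$-module $D$ such that
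\[
\sum_{|y|=k}[\Delta(y):D]\,x^{\sigma+y}
=\ch\Sigma\cdot\sum_\la2^{\,n-\lceil h(\la)/2\rceil}\,[Z(\la):L(\mu)]\,x^\la .
\]
\end{theorem}

\begin{proof}
Let $Q$ be the summand of $M$ with $b(Q)=\mu$. By Theorem~\ref{th:duality}, it is the image of a primitive idempotent $\ep\in\B_k$. Let $D$ be the corresponding simple module. By Proposition~\ref{prop:summands}, $\dim\End(D)=\dim\End_\g(L(\mu))$. The module $Q$ is free over $U_\chi(\n^-)$, so Lemma~\ref{lem:Delta} gives
\[
\ch Q=\Psi\sum_y\dim\ep\Delta(y)\,x^{\sigma+y}
=\dim\End(D)\cdot\Psi\sum_y[\Delta(y):D]\,x^{\sigma+y}.
\]
On the other hand $\ch Q=\ch I(\mu)\cdot\ch\Sigma$, and the theorem follows from \eqref{eq:recip}.
\end{proof}

\begin{remark}
The module $D$ is characterized as in Theorem~\ref{th:main}. Let $D_0$ be the simple $\HH_{|\kappa|}$-module attached to the primitive idempotent $e$. By Proposition~\ref{prop:summands}, $D$ is the only simple module whose restriction has the composition factor $D_0$ and for which the left side of the formula, divided by $\ch\Sigma$, has least exponent $\mu$.
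\end{remark}

\begin{thebibliography}{CEKO}

\bibitem[Br1]{Br1} J. Brundan, {\em Kazhdan-Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak q(n)$}, Adv. Math. {\bf 182} (2004), 28--77.

\bibitem[Br2]{Br2} J. Brundan, {\em Modular representations of the supergroup $Q(n)$, II}, Pacific J. Math. {\bf 224} (2006), 65--90.

\bibitem[BCK]{BCK} J. Brundan, J. Comes and J. Kujawa, {\em A basis theorem for the degenerate affine oriented Brauer-Clifford supercategory}, Canad. J. Math. {\bf 71} (2019), 1061--1101.

\bibitem[BD]{BD} J. Brundan and N. Davidson, {\em Type A blocks of super category $\mathcal O$}, J. Algebra {\bf 473} (2017), 447--480.

\bibitem[BK1]{BK1} J. Brundan and A. Kleshchev, {\em Modular Littlewood-Richardson coefficients}, Math. Z. {\bf 232} (1999), 287--320.

\bibitem[BK2]{BK2} J. Brundan and A. Kleshchev, {\em Projective representations of symmetric groups via Sergeev duality}, Math. Z. {\bf 239} (2002), 27--68.

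\bibitem[BK3]{BK3} J. Brundan and A. Kleshchev, {\em Modular representations of the supergroup $Q(n)$, I}, J. Algebra {\bf 260} (2003), 64--98.

\bibitem[CEKO]{CEKO} K. Coulembier, P. Etingof, A. Kleshchev and V. Ostrik, {\em Super invariant theory in positive characteristic}, arXiv:2211.11933.

\bibitem[DP]{DP} C. De Concini and C. Procesi, {\em A characteristic free approach to invariant theory}, Adv. Math. {\bf 21} (1976), 330--354.

\bibitem[Er]{Er} K. Erdmann, {\em Decomposition numbers for symmetric groups and composition factors of Weyl modules}, J. Algebra {\bf 180} (1996), 316--320.

\bibitem[EV]{EV} P. Etingof and A. Varchenko, {\em Exchange dynamical quantum groups}, Comm. Math. Phys. {\bf 205} (1999), 19--52.

\bibitem[HKS]{HKS} D. Hill, J. Kujawa and J. Sussan, {\em Degenerate affine Hecke-Clifford algebras and type $Q$ Lie superalgebras}, Math. Z. {\bf 268} (2011), 1091--1158.

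\bibitem[Jan]{Jan} J. C. Jantzen, {\em Representations of algebraic groups}, second edition, Amer. Math. Soc., Providence, 2003.

\bibitem[KKO]{KKO} S.-J. Kang, M. Kashiwara and S.-j. Oh, {\em Supercategorification of quantum Kac-Moody algebras}, Adv. Math. {\bf 242} (2013), 116--162.

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, {\em Quiver Hecke superalgebras}, J. Reine Angew. Math. {\bf 711} (2016), 1--54.

\bibitem[Kl]{Kl} A. Kleshchev, {\em Linear and projective representations of symmetric groups}, Cambridge University Press, Cambridge, 2005.

\bibitem[KM]{KM} A. Kleshchev and R. Muth, {\em Imaginary Schur-Weyl duality}, Mem. Amer. Math. Soc. {\bf 245} (2017).

\bibitem[KS]{KS} A. Kleshchev and V. Shchigolev, {\em Modular branching rules for projective representations of symmetric groups and lowering operators for the supergroup $Q(n)$}, Mem. Amer. Math. Soc. {\bf 220} (2012), no.~1034.

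\bibitem[LT]{LT} B. Leclerc and J.-Y. Thibon, {\em $q$-deformed Fock spaces and modular representations of spin symmetric groups}, J. Phys. A {\bf 30} (1997), 6163--6176.

\bibitem[PS]{PS} I. Penkov and V. Serganova, {\em Characters of finite-dimensional irreducible $\mathfrak q(n)$-modules}, Lett. Math. Phys. {\bf 40} (1997), 147--158.

\bibitem[RW]{RW} S. Riche and G. Williamson, {\em Smith-Treumann theory and the linkage principle}, Publ. Math. IH\'ES {\bf 136} (2022), 225--292.

\bibitem[Ser]{Ser} A. Sergeev, {\em The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$}, Math. USSR Sbornik {\bf 51} (1985), 419--427.

\bibitem[So]{So} P. Sobaje, {\em On character formulas for simple and tilting modules}, Adv. Math. {\bf 369} (2020), 107172.

\bibitem[WZ]{WZ} W. Wang and L. Zhao, {\em Representations of Lie superalgebras in prime characteristic II: the queer series}, J. Pure Appl. Algebra {\bf 215} (2011), 2515--2532; arXiv:0902.2758.

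\end{thebibliography}
\end{document}
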